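\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Roman{assumption}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Hone}{\mathbb{H}^1}
\newcommand{\Htwo}{\mathbb{H}^2}
\newcommand{\Lone}{\mathbb{L}^1}
\newcommand{\Ltwo}{\mathbb{L}^2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\bG}{\overline{G}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of Unique Ergodicity\\ for the Many-Server Diffusion Model}
\author{Claude}
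\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aghajani and Ramanan described the GI/GI/N queue in the Halfin--Whitt regime by an It\^o equation and a stochastic partial differential equation, linked through a nonlinear boundary condition. They proved that this system is well posed and has at most one invariant distribution. We give short, self-contained proofs of both theorems. A change of variables removes the boundary condition and leaves a transport equation that can be solved path by path. Uniqueness of the invariant distribution then follows from an elementary $\Lone$ inequality for two solutions driven by the same noise. The argument uses no change of measure, renewal theory or ergodic theorem. It also dispenses with the $(2+\epsilon)$ moment condition on the service times.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Consider $N$ servers that share one first-come-first-served queue, with renewal arrivals, i.i.d.\ service times and load $1-\beta N^{-1/2}+o(N^{-1/2})$. For exponential service times, Halfin and Whitt \cite{HW} showed that the centered and scaled number of jobs converges, as a process and in steady state, to a one-dimensional diffusion. They asked what happens for other service distributions.

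The difficulty is that the limit $X$ of the number of jobs is then not Markov. Aghajani and Ramanan \cite{AR1} restored the Markov property by adjoining a function-valued component $Z$, which describes the jobs in service. Their main theorems state that the equations for $(X,Z)$ define a Feller Markov family, and that this family has at most one invariant distribution. In \cite{AR2} they combined these theorems with tightness estimates, building on \cite{GG}, to answer the question of Halfin and Whitt for a large class of service distributions. The purpose of this article is to give a simpler proof of the two theorems of \cite{AR1}.

\subsection{Discussion of Results}

The uniqueness proof in \cite{AR1} adds a feedback control to one of two copies of the process, so that the copies approach each other. An estimate on the total variation distance between the renewal measure and Lebesgue measure shows that the control is square integrable, and Girsanov's theorem then removes it. After a measurability check, the proof ends with a continuous-time version of the asymptotic coupling theorem of Hairer, Mattingly and Scheutzow \cite{HMS}.

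We show that no control is needed. Let $g$ and $\bG$ be the density and the tail of the service distribution, and put $U=Z+X^+\bG$. Then $X(t)=U(t,0)$, and any two solutions with the same noise satisfy
\begin{equation}\label{eq:intro}
\int_0^T\big(|U(t,r)-\tilde U(t,r)|\wedge1\big)\,\one_{\{X(t+r)\le-1\}}\,dt
\le\int_0^{T+r}|U(0,s)-\tilde U(0,s)|\,ds .
\end{equation}
The proof takes a few lines and rests on two facts: $g$ has total mass one, and $x\mapsto x^+$ is flat on the negative half line. The right-hand side is $O(\sqrt T)$. The indicator on the left refers to a time later than $t$, and its conditional expectation at time $t$ is strictly positive. So if $U$ is stationary, the two solutions become close in time average. This is a weaker form of closeness than the almost sure convergence of the controlled pair in \cite{AR1}, but it gives uniqueness at once.

The variable $U$ also shortens the construction of the process, because it satisfies a single transport equation with additive noise and Lipschitz drift.

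\subsection{Relation to Prior Work}

The model and the statements of the theorems are due to \cite{AR1}, which builds on Kaspi and Ramanan \cite{KR}. The convolution equation \eqref{eq:X} for $X$ is due to Reed, who also proved that it is well posed \cite[(1.1) and Proposition 3.1]{Reed}. It reappears in \cite[Section 4.2]{AR1}. The initial-condition term in \cite[(2.8)]{Reed} is the prelimit analog of our $U(0,\cdot)$. Convolution equations have also been used to study the long-time behavior of many-server fluid models \cite{AKKR,LZ}.

Comparing solutions with common noise in $\Lone$ is a familiar route to uniqueness of invariant measures for stochastic conservation laws; see, for example, \cite{DV}. It is also known that closeness in time average is enough for uniqueness; see \cite{KS}. Lemma \ref{lem:visit} is a counterpart of the Gaussian argument in \cite[Section 5.6]{AR1}, which shows that invariant distributions charge $\{x\ge0\}$. The Hilbert space techniques of Section \ref{sec:solution} are standard \cite{DZ}. What we believe to be new is the inequality \eqref{eq:intro} and its use in place of the controlled coupling. No result of the works cited in this subsection is used in the proofs.

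\subsection{Outline and Notation}

Section \ref{sec:main} presents the model and the two theorems. Section \ref{sec:solution} proves the first theorem and Section \ref{sec:unique} the second.

We write $a^+=a\vee0$, $\|f\|_T=\sup_{[0,T]}|f|$ and $(g*f)(t)=\int_0^tg(t-s)f(s)\,ds$. The spaces $\Ltwo$, $\Hone$ and $\Htwo$ are the usual Lebesgue and Sobolev spaces on $(0,\infty)$. Each $f\in\Hone$ is identified with its continuous representative on $[0,\infty)$, which satisfies $\sup|f|\le\|f\|_{\Hone}$. The shifts $S_tf\doteq f(t+\cdot)$ form a strongly continuous contraction semigroup on $\Ltwo$ and on $\Hone$. For a function-valued path $U$, we write $U(t,r)$ for the value of $U(t)$ at $r$.

\section{Assumptions and Main Results}\label{sec:main}

\subsection{Assumptions}

Let $G$ be the distribution function of the service time, and let $\bG\doteq1-G$. The following is in force throughout.

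\begin{assumption}\label{as}
$G$ has mean one and a continuously differentiable density $g$ on $[0,\infty)$. There are finite constants $H$ and $H_2$ such that $g\le H\bG$ and $|g'|\le H_2\bG$.
\end{assumption}

This is the first of the two assumptions of \cite{AR1}. The second, $\bG(x)=O(x^{-2-\epsilon})$, will not be needed. Assumption \ref{as} implies $\bG(x)\ge e^{-Hx}>0$. Since $\int\bG^2\le\int\bG=1$, it also implies $\bG\in\Htwo$ and $g\in\Hone$.

\subsection{The SPDE}

Fix $\sigma>0$ and $\beta\in\R$. Let $B$ be a standard Brownian motion, and put $E(t)\doteq\sigma B(t)-\beta t$. Let $\M$ be a white noise on $[0,\infty)^2$ with intensity $g(x)\,dx\,dt$, independent of $B$ (see \cite{Walsh}), and let $\{\F_t\}$ be the augmented filtration of $(B,\M)$. For $\varphi\in\Ltwo(g\,dx)$, the integral $\M_t(\varphi)$ of $\varphi(x)$ over $[0,\infty)\times[0,t]$ is linear in $\varphi$, and is a Brownian motion in $t$ with variance $t\int\varphi^2g$. Define
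\[
\vartheta^r(x)\doteq\frac{\bG(x+r)}{\bG(x)},\qquad r,x\ge0,
\]
so that $\vartheta^0=\one$. We always use the version of $\M_t(\vartheta^r)$ that is jointly continuous in $(t,r)$; Lemma \ref{lem:noise} provides one. The state space is
\[
\Y\doteq\{(x,z)\in\R\times\Hone: z(0)=x\wedge0\}.
\]

\begin{definition}[{\cite[Definition 3.6]{AR1}}]\label{def:spde}
Let $Y_0=(X_0,Z_0)$ be a random element of $\Y$, independent of $(B,\M)$. A \emph{solution of the diffusion model SPDE} started at $Y_0$ is a continuous $\Y$-valued process $Y=(X,Z)$, adapted to $\{\F_t\vee\sigma(Y_0)\}$, for which the following hold almost surely. First, $Y(0)=Y_0$. Second, $\partial_rZ$ is locally integrable in $(t,r)$, and for each $t$ the function $r\mapsto\int_0^t\partial_rZ(s,r)\,ds$ agrees a.e.\ with a continuous function $F_t$ on $[0,\infty)$. Third, for all $t,r\ge0$,
\begin{align}
X(t)&=X_0+E(t)-\M_t(\one)+F_t(0),\label{eq:spdeX}\\
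Z(t,r)&=Z_0(r)+F_t(r)-\M_t(\vartheta^r)
+\bG(r)\big\{Z(t,0)-Z_0(0)-F_t(0)+\M_t(\one)\big\}.\label{eq:spdeZ}
\end{align}
\end{definition}

The boundary condition $Z(t,0)=X(t)\wedge0$ is contained in the requirement $Y(t)\in\Y$.

\subsection{Main Results}

The next two results are Theorems 3.7 and 3.8 of \cite{AR1}, without the moment condition imposed there.

\begin{theorem}\label{thm:wp}
Under Assumption \ref{as}, the diffusion model SPDE has a solution for every $Y_0$, and any two solutions started at $Y_0$ are indistinguishable. The laws of the solutions started at the points of $\Y$ form a time-homogeneous Feller Markov family.
\end{theorem}

Let $\{\mathcal P_t\}$ be the transition semigroup of this family. A probability measure $\mu$ on $\Y$ is \emph{invariant} if $\mu\mathcal P_t=\mu$ for all $t\ge0$.

\begin{theorem}\label{thm:unique}
Under Assumption \ref{as}, $\{\mathcal P_t\}$ has at most one invariant distribution.
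\end{theorem}

As in \cite{AR1}, existence of an invariant distribution is not part of the statement. It is proved in \cite{AR2} for $\beta>0$, under further conditions on $G$.

\section{A Pathwise Solution of the SPDE}\label{sec:solution}

In this section we prove Theorem \ref{thm:wp}. We collect the noise into one $\Htwo$-valued process, rewrite the SPDE as a single equation, and solve that equation for each noise path.

\subsection{The Driving Noise}

\begin{lemma}\label{lem:noise}
The random field
\[
W(t,r)\doteq\bG(r)E(t)-\M_t(\vartheta^r)
\]
has a version that is a continuous, adapted, $\Htwo$-valued process with $W(0)=0$. For each $s\ge0$, the process $W(s+\cdot)-W(s)$ is independent of $\F_s$ and has the law of $W$.
\end{lemma}

\begin{proof}
Let $\theta_x\doteq S_x\bG/\bG(x)\in\Htwo$, so that $\theta_x(r)=\vartheta^r(x)$, and let $C\doteq1+H^2+H_2^2$. By Assumption \ref{as} and Tonelli's theorem,
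\[
\int_0^\infty\|\theta_x\|_{\Htwo}^2\,g(x)\,dx
\le C\int_0^\infty\bG(y)^2\int_0^y\frac{g(x)}{\bG(x)^2}\,dx\,dy
=C\int_0^\infty\bG(y)G(y)\,dy\le C .
\]
Take an orthonormal basis $(e_k)$ of $\Htwo$, and put $a_k(x)\doteq\langle\theta_x,e_k\rangle_{\Htwo}$. Then $\sum_k\int a_k^2g\le C$. By Doob's inequality, the series $\sum_k\M_t(a_k)e_k$ converges in mean square in $\mathbb C([0,T];\Htwo)$ for every $T$. Evaluation at $r$ is a bounded functional on $\Htwo$, so $\sum_ka_k(\cdot)e_k(r)=\vartheta^r$ in $\Ltwo(g\,dx)$. Hence the value of the series at $r$ is almost surely $\M_t(\vartheta^r)$. Subtracting the series from $E(t)\bG$ gives the required version. Adaptedness and the last assertion are inherited from $(B,\M)$.
\end{proof}

\subsection{A Change of Variables}

Define $J:\Y\to\Hone$ by $J(x,z)\doteq z+x^+\bG$. The value of $J(x,z)$ at $0$ is $x\wedge0+x^+=x$. Thus $J$ is a homeomorphism onto $\Hone$, with inverse $u\mapsto(u(0),\,u-u(0)^+\bG)$.

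\begin{lemma}\label{lem:change}
A continuous, adapted, $\Y$-valued process $Y$ solves the diffusion model SPDE started at $Y_0$ if and only if $U\doteq J(Y)$ and $U_0\doteq J(Y_0)$ almost surely satisfy
\begin{equation}\label{eq:U}
U(t)=U_0+\int_0^t\big(\partial_rU(s)+U(s,0)^+g\big)\,ds+W(t)\quad\text{in }\Ltwo,\qquad t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The integrand in \eqref{eq:U} equals $\partial_rZ(s)$. It is continuous in $s$ with values in $\Ltwo$. So it is locally integrable in $(s,r)$, and its $\Ltwo$-valued integral agrees a.e.\ with $r\mapsto\int_0^t\partial_rZ(s,r)\,ds$.

When \eqref{eq:spdeX} holds, the boundary condition shows that the term in braces in \eqref{eq:spdeZ} is $E(t)-X(t)^++X_0^+$. Equation \eqref{eq:spdeZ} then reads
\begin{equation}\label{eq:UF}
U(t,r)=U_0(r)+F_t(r)+W(t,r),\qquad t,r\ge0 .
\end{equation}
So every solution satisfies \eqref{eq:U}. Conversely, if \eqref{eq:U} holds, then $Y(0)=Y_0$, and $F_t\doteq U(t)-U_0-W(t)$ is a continuous representative of the integral for which \eqref{eq:UF} holds. At $r=0$ this is \eqref{eq:spdeX}, and therefore \eqref{eq:spdeZ} holds as well.
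\end{proof}

\subsection{Existence, Uniqueness and the Markov Property}

The following result is deterministic.

\begin{proposition}\label{prop:path}
Let $U_0\in\Hone$ and $W\in\mathbb C([0,\infty);\Htwo)$ with $W(0)=0$. Then \eqref{eq:U} has exactly one solution $U\in\mathbb C([0,\infty);\Hone)$. With $X(t)\doteq U(t,0)$, it satisfies
\begin{equation}\label{eq:mild}
U(t,r)=U_0(t+r)+V(t,r)+\int_0^tg(t+r-s)X(s)^+\,ds,\qquad t,r\ge0,
\end{equation}
where
\begin{equation}\label{eq:V}
V(t)\doteq W(t)+\int_0^tS_{t-s}\,\partial_rW(s)\,ds .
\end{equation}
Moreover, $U(t)=\Phi_t(U_0,W)$ for a continuous map $\Phi_t$ that depends on $W$ only through its restriction to $[0,t]$.
\end{proposition}

\begin{proof}
We recall the variation of constants formula. For $A,D\in\mathbb C([0,\infty);\Hone)$, the following two identities, each required in $\Ltwo$ for all $t$, are equivalent:
\[
A(t)=U_0+\int_0^t\big(\partial_rA(s)+D(s)\big)\,ds,
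\qquad\qquad
A(t)=S_tU_0+\int_0^tS_{t-s}D(s)\,ds .
\]
Indeed, if the first holds, then $s\mapsto S_{t-s}A(s)$ is continuously differentiable in $\Ltwo$ with derivative $S_{t-s}D(s)$, which gives the second. The converse follows from Fubini's theorem and the identity $\int_0^tS_sv'\,ds=S_tv-v$, valid for $v\in\Hone$. Taking $A=U-W$ and $D=\partial_rW+X^+g$, we see that \eqref{eq:U} is equivalent to \eqref{eq:mild}.

At $r=0$, equation \eqref{eq:mild} becomes
\begin{equation}\label{eq:X}
X=U_0+V(\cdot,0)+g*X^+ .
\end{equation}
Conversely, inserting a continuous solution $X$ of \eqref{eq:X} into the right-hand side of \eqref{eq:mild} produces a continuous $\Hone$-valued path $U$ with $U(\cdot,0)=X$. It therefore suffices to solve \eqref{eq:X}. For every $T$, the map $X\mapsto g*X^+$ is a contraction on $\mathbb C[0,T]$ with constant $G(T)<1$. So \eqref{eq:X} has a unique continuous solution, and on $[0,T]$ this solution is a Lipschitz function of the restriction of $U_0+V(\cdot,0)$ to $[0,T]$. The last assertion now follows from \eqref{eq:mild} and \eqref{eq:V}.
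\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
By Lemmas \ref{lem:noise} and \ref{lem:change} and Proposition \ref{prop:path}, the process $Y(t)=J^{-1}\Phi_t(J(Y_0),W)$ is a solution, and it is the only one. For $s\ge0$, the path $U(s+\cdot)$ solves \eqref{eq:U} with data $U(s)$ and $W(s+\cdot)-W(s)$. Hence
\begin{equation}\label{eq:flow}
U(s+t)=\Phi_t\big(U(s),\,W(s+\cdot)-W(s)\big).
\end{equation}
By Lemma \ref{lem:noise}, $U$ is thus a time-homogeneous Markov process with semigroup $\mathcal Q_t\psi(u)\doteq\E[\psi(\Phi_t(u,W))]$. This semigroup is Feller, by the continuity of $\Phi_t$ and bounded convergence. The homeomorphism $J$ transfers both properties to $Y$.
\end{proof}

\section{Uniqueness of the Invariant Distribution}\label{sec:unique}

Since $J$ is a homeomorphism, it suffices to prove Theorem \ref{thm:unique} for $\{\mathcal Q_t\}$. Throughout this section, $U$ and $\tilde U$ solve \eqref{eq:U} with the same noise $W$, and their initial conditions $(U_0,\tilde U_0)$ are jointly independent of $(B,\M)$. We put $X\doteq U(\cdot,0)$, $\tilde X\doteq\tilde U(\cdot,0)$ and
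\[
d_r(t)\doteq|U(t,r)-\tilde U(t,r)|\wedge1 .
\]

\subsection{A Pathwise Inequality}

\begin{lemma}\label{lem:key}
For all $T,r\ge0$,
\[
\int_0^Td_r(t)\,\one_{\{X(t+r)\le-1\}}\,dt\le\int_0^{T+r}|U_0(s)-\tilde U_0(s)|\,ds .
\]
\end{lemma}

\begin{proof}
Let
\[
f\doteq|U_0-\tilde U_0|,\qquad q\doteq|X^+-\tilde X^+|,\qquad p\doteq f+g*q .
\]
The term $V$ cancels when we subtract the two copies of \eqref{eq:mild}, so
\begin{equation}\label{eq:dom}
|U(t,r)-\tilde U(t,r)|\le f(t+r)+\int_0^tg(t+r-s)q(s)\,ds\le p(t+r).
\end{equation}
The case $r=0$ gives $q\le|X-\tilde X|\le p$. At any time when $X\le-1$, it gives the better bound $q=\tilde X^+\le(p-1)^+=p-p\wedge1$. Thus, at all times,
\[
(p\wedge1)\,\one_{\{X\le-1\}}\le p-q=f+g*q-q .
\]
Integrate over $[0,T+r]$. Since $g$ is a probability density, $\int_0^{T+r}g*q\le\int_0^{T+r}q$, and so
\[
\int_0^{T+r}(p\wedge1)\,\one_{\{X\le-1\}}\le\int_0^{T+r}f .
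\]
The lemma follows, because $d_r(t)\le p(t+r)\wedge1$ by \eqref{eq:dom}.
\end{proof}

\subsection{Visits to the Negative Half Line}

For $r>0$ and $u\in\Hone$, let $\phi_r(u)$ be the probability that $X(r)\le-1$ when $U_0=u$. This is a Borel function of $u$, because $\Phi_r$ is continuous.

\begin{lemma}\label{lem:visit}
For every $r>0$ and $u\in\Hone$, we have $\phi_r(u)>0$.
\end{lemma}

\begin{proof}
Let $\xi\doteq B(r)/r$. The bridge $B(t)-t\xi$, $0\le t\le r$, is independent of $\xi$. So on $[0,r]$, $W(t)$ is the sum of $\sigma\xi t\,\bG$ and a process independent of $\xi$. The map $W\mapsto V$ in \eqref{eq:V} is linear, and the path $t\mapsto t\,\bG$ contributes $t-\int_0^ts\,g(t-s)\,ds=\int_0^t\bG$ to $V(t,0)$. Equation \eqref{eq:X} therefore takes the form
\[
X(t)=\eta(t)+\sigma\xi\int_0^t\bG+(g*X^+)(t),\qquad 0\le t\le r,
\]
where $\eta$ is continuous and independent of $\xi$. On the event $\{\xi\le0\}$, this yields $\|X^+\|_r\le\|\eta\|_r+G(r)\|X^+\|_r$, that is, $\|X^+\|_r\le\|\eta\|_r/\bG(r)$. Substituting back, we find that on this event
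\[
X(r)\le\frac{\|\eta\|_r}{\bG(r)}+\sigma\xi\int_0^r\bG .
\]
Since $\xi$ is a nondegenerate Gaussian variable independent of $\eta$, the right-hand side is at most $-1$ with positive probability. When that happens, $\xi\le0$, and hence $X(r)\le-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}

\begin{proposition}\label{prop:sync}
Suppose that the law $\mu$ of $U_0$ is invariant for $\{\mathcal Q_t\}$. Then, for any $\tilde U_0$ and every $r>0$,
\[
\lim_{T\to\infty}\frac1T\int_0^T\E[d_r(t)]\,dt=0 .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:key} and the Cauchy--Schwarz inequality,
\[
\frac1T\int_0^Td_r(t)\,\one_{\{X(t+r)\le-1\}}\,dt\le1\wedge\frac{\sqrt{T+r}\,\|U_0-\tilde U_0\|_{\Ltwo}}{T}.
\]
The expectation of the right-hand side tends to zero, by bounded convergence. Let $\mathcal G_t\doteq\F_t\vee\sigma(U_0,\tilde U_0)$. Then $d_r(t)$ is $\mathcal G_t$-measurable, while \eqref{eq:flow} and Lemma \ref{lem:noise} give $\Prb\{X(t+r)\le-1\mid\mathcal G_t\}=\phi_r(U(t))$. Consequently,
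\[
\lim_{T\to\infty}\frac1T\int_0^T\E\big[d_r(t)\,\phi_r(U(t))\big]\,dt=0 .
\]
Since $0\le d_r\le1$ and $U(t)$ has law $\mu$, for every $\delta>0$ we have
\[
\E[d_r(t)]\le\delta^{-1}\,\E\big[d_r(t)\,\phi_r(U(t))\big]+\mu\{\phi_r\le\delta\}.
\]
Average over $[0,T]$ and let $T\to\infty$. Then let $\delta\downarrow0$, noting that $\mu\{\phi_r\le\delta\}\to0$ by Lemma \ref{lem:visit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $\mu$ and $\tilde\mu$ be invariant for $\{\mathcal Q_t\}$, and give $(U_0,\tilde U_0)$ the law $\mu\otimes\tilde\mu$. Consider a functional $\ell(u)=\sum_{j=1}^nc_ju(r_j)$ with $c_j\in\R$ and $r_j>0$. For every $t$,
\[
\Big|\int e^{i\ell}\,d\mu-\int e^{i\ell}\,d\tilde\mu\Big|
=\Big|\E\big[e^{i\ell(U(t))}-e^{i\ell(\tilde U(t))}\big]\Big|
\le\sum_{j=1}^n(2\vee|c_j|)\,\E[d_{r_j}(t)] .
\]
Averaging over $t\in[0,T]$ and applying Proposition \ref{prop:sync}, we see that the left-hand side is zero. Such functionals $\ell$ form a subspace of the dual of $\Hone$ that separates points, and this subspace is therefore dense. So $\mu$ and $\tilde\mu$ have the same characteristic functional on the separable Hilbert space $\Hone$, and $\mu=\tilde\mu$.
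\end{proof}

\end{document}
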